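\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Localization of an index by cutting]{Localization of the $KO^{\ast}(\mathrm{pt})$-valued index by cutting along a sphere bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of J.~Miyazawa, the $KO^*(pt)$-valued index of a $G^{+}(n,s^+,s^-)$ structure equals the index of its characteristic submanifold. We give a short proof which does not use the Witten deformation. An explicit isometry of $L^2$ cuts the manifold into a disk bundle and its complement, and changes the Dirac operator only by a bounded term. On both pieces the kernel is then found exactly by integration by parts.
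\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In this paper, we give a new proof of the main theorem of J.~Miyazawa \cite{Mi}. A $G^+(n,s^+,s^-)$ structure on a closed manifold $Y$ has an index in $KO^{s^--n-s^+}(pt)$, and its data include a vector bundle $E_-$ of rank $s^-$. The zero set $C$ of a transverse section of $E_-$ inherits a $G^+(n-s^-,s^+,0)$ structure. The theorem says that passing from $Y$ to $C$ is a homomorphism of bordism groups which preserves the index (Theorem \ref{main}). We prove it for all $n,s^+,s^-$, together with the bordism invariance of the index which is implicit in its statement.

For $Spin^c$ structures, results of this kind are due to W.~Zhang \cite{Zh}, J.~L.~Fast--S.~Ochanine \cite{FO}, M.~Furuta--Y.~Kametani \cite{FK} and S.~Hayashi \cite{Ha}. There are two usual methods. The first, as in \cite{FO,Ha}, localizes a topological index, and relies on an index theorem to reach the analytic one. (In the recent homotopy-theoretic construction of A.~Debray--C.~Krulewski--L.~Stehouwer \cite{DKS}, the zero section is built into the definition of the topological invariant.) The second is the deformation of E.~Witten \cite{Wi}. It is used in \cite{Mi}, and for the integer index by I.~Prokhorenkov--K.~Richardson \cite{PR} and M.~Maridakis \cite{Ma}. The proof in \cite{Mi} needs a model on the noncompact normal bundle, the spectrum of the harmonic oscillator, a spectral gap for the model, concentration estimates on both spaces, and a comparison of low eigenspaces in both directions for a large parameter.

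Our method needs none of these, and no index theorem. We cut $Y$ along the boundary of a disk bundle around $C$, and impose the same algebraic boundary condition on the two pieces. Three identities then prove the localization. The first, \eqref{ball}, shows that a harmonic section on the disk bundle is, up to a fixed weight, constant along the fibers, so that it comes from $C$. The second, \eqref{outside}, shows that there is no harmonic section on the complement. The third, \eqref{commutator}, shows that the cut operator is conjugate to a bounded perturbation of the original one. There is no parameter to be chosen large or small, and elliptic theory is used only on closed manifolds.

The ingredients have the following origins. Cutting an index problem is a standard device, usually justified by deforming elliptic boundary conditions; see J.~Br\"uning--M.~Lesch \cite{BL} and C.~B\"ar--W.~Ballmann \cite{BB}, and \cite{BSY} for a mod $2$ index. J.~Wang--Z.~Xie--G.~Yu \cite{WXY} compute an index by cutting with local boundary conditions. Our condition is of chiral, or bag, type. D.~Freed \cite[\S 2]{Fr} relates such conditions to reflections, and his computation on a cylinder is the prototype of our Step 1 in codimension one. The identity \eqref{ball} is the Reilly formula for differential forms \cite{RS} on a flat ball, in Clifford notation. The isometry which replaces the theory of boundary value problems is a spinor version of the folding operator of R.~Coifman--Y.~Meyer \cite{CM,AWW} from wavelet theory. The splitting into a base operator and a fiber operator goes back to \cite{AS1} and is also used in \cite{Mi}. The algebra in Section \ref{statement} is a rearrangement of that in \cite{Mi}. What we contribute is the combination of these into a proof of the localization.

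Section 2 recalls the structures and their index. Section 3 states and proves the main theorem, except for the computation with the folding operator, which is in the Appendix. Section 4 contains two examples. Numbered references to \cite{Mi} are to its arXiv version.

\section{Definition of the index}
\subsection{The $G^+(n,s^+,s^-)$ structures}
We use the following conventions.

\begin{itemize}
\item $Cl_{(a,b)}$ is the real Clifford algebra with $a$ generators of square $+1$ and $b$ generators of square $-1$. Its monomials are orthonormal, and $\epsilon$ is its grading operator.

\item A \emph{module} over $A=Cl_{(a,b)}$ is a $\Z/2\Z$ graded Euclidean space with a right $A$ action in which the generators are odd isometries. The group $KO^{b-a}(pt)$ is the Grothendieck group of modules, modulo those which admit an odd, skew-adjoint, $A$-linear automorphism \cite{ABS,AS2}.

\item Let $B=Cl_{(k,k)}$, with generators $\nu_i,e_i$ satisfying $\nu_i^2=1$ and $e_i^2=-1$. The elements $\nu_ie_i$ are commuting involutions. Put
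\[
q=\prod_{i=1}^k\frac{1+\nu_ie_i}{2}.
\]
Then $qB$ is the irreducible module which is written $V_k^*$ in \cite{Mi}. As there, the $KO$ groups defined by $A'$ and by $A'\hot B$ are identified by the periodicity isomorphism $[M]\mapsto[M\hot qB]$.
\end{itemize}

\begin{definition}[\cite{Mi}]
Let $A=Cl_{(n+s^+,s^-)}$. The group $G=G^+(n,s^+,s^-)\subset A$ consists of the products of an even number of unit vectors, each lying in one of $\R^n$, $\R^{s^+}$, $\R^{s^-}$. Conjugation gives a double covering
\[
p\colon G\to S(O(n)\times O(s^+)\times O(s^-)).
\]
A \emph{$G^+(n,s^+,s^-)$ structure} $\mathfrak s$ on a Riemannian $n$-manifold $Y$ consists of Euclidean bundles $E_\pm$ of ranks $s^\pm$, an orientation of $TY\oplus E_+\oplus E_-$, and a lift $\tilde P\to P$ along $p$. Here $P$ is the bundle of positively oriented triples of orthonormal frames of $TY$, $E_+$, $E_-$.
\end{definition}

Manifolds with boundary are taken with a product collar. The boundary receives a structure from the frames whose first vector is the outward normal. The bordism group $\Omega_n^{G^+(n,s^+,s^-)}(pt)$ is the monoid of closed $n$-manifolds with structure, under disjoint union, modulo boundaries. Cylinders provide the inverses.

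\subsection{Spinor bundles and their index}
Let $Y$ be a compact Riemannian manifold and $A=Cl_{(a,b)}$.

\begin{definition}
A \emph{spinor bundle} on $Y$ is a bundle $S$ of $A$-modules with a linear map $c\colon TY\to\End_A(S)$ such that $c(v)$ is odd and symmetric and $c(v)^2=|v|^2$. An \emph{action} of a Euclidean bundle $E$ on $S$ is a linear map $\gamma\colon E\to\End_A(S)$ such that $\gamma(e)$ is odd and skew, $\gamma(e)^2=-|e|^2$, and $\gamma(e)$ anticommutes with every $c(v)$. A \emph{Dirac operator} on $S$ is an odd, $A$-linear, formally skew-adjoint differential operator $D$ with $[D,u]=c(\grad u)$ for all functions $u$.
\end{definition}

Given metric connections on $TY$ and $E$, there is a \emph{compatible} connection on $S$, that is, one for which the metric, the grading, the $A$ action, $c$ and $\gamma$ are parallel. Locally it is given by the usual formula for the spin connection, and the local choices are patched by a partition of unity. In particular Dirac operators exist. Any two differ by a bundle map. If $\nn$ is the outward unit normal, Green's formula reads
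\begin{equation}\label{green}
(D\phi,\psi)+(\phi,D\psi)=\int_{\partial Y}\langle c(\nn)\phi,\psi\rangle
\qquad(\phi,\psi\in H^1(Y,S)).
\end{equation}

\begin{definition}
Let $Y$ be closed. Then $D$ is skew-adjoint with domain $H^1(Y,S)$ and has compact resolvent, and we put $\ind(Y,S)=[\ker D]\in KO^{b-a}(pt)$.
\end{definition}

We recall the homotopy invariance of this class (\cite{AS2}, \cite[III, \S10]{LM}).

\begin{lemma}\label{homotopy}
Let $D_\lambda$, $0\le\lambda\le1$, be odd, $A$-linear, skew-adjoint operators with domain $H^1(Y,S)$, norm continuous in $\lambda$ as maps $H^1\to L^2$. Then $[\ker D_\lambda]$ is constant.
\end{lemma}
\begin{proof}
The resolvents are compact and continuous in $\lambda$. Fix $\lambda_0$ and a number $\mu>0$ which is not an eigenvalue of $-D_{\lambda_0}^2$. For $\lambda$ near $\lambda_0$, the spectral subspaces of $-D_\lambda^2$ for $[0,\mu]$ vary continuously, so they are isomorphic modules. Each of them represents $[\ker D_\lambda]$, since $D_\lambda$ is invertible on the orthogonal complement of its kernel.
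\end{proof}

Thus the index does not depend on $D$, and is unchanged when we add a bounded, odd, skew, $A$-linear operator. It is also unchanged when we replace the metric $g$ by $g(T\cdot,T\cdot)$ and $c$ by $c\circ T$, where $T$ is positive and symmetric. To see this, join $T$ to the identity and identify the $L^2$ spaces by the square root of the ratio of the volume elements.

\begin{definition}
The \emph{standard spinor bundle} of a structure $\mathfrak s$ is $\mathfrak S=\tilde P\times_GA$, where $G$ acts on $A=Cl_{(n+s^+,s^-)}$ from the left. Left multiplication by $\R^n$ defines $c$, and left multiplication by $\R^{s^-}$ defines an action $\gamma$ of $E_-$. We put $\ind(\mathfrak s)=\ind(Y,\mathfrak S)$.
\end{definition}

This is the index of \cite{Mi}. There the right action is rewritten as the left action $v\cdot\phi=(\epsilon\phi)v$, and the class is represented by $D$ on the whole of $L^2$. The complement of $\ker D$ contributes zero to that class.

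\section{Proof of the Main Theorem}
\subsection{Statement of the Main Theorem}\label{statement}

\begin{theorem}[{\cite[Theorem 3.1]{Mi}}]\label{main}
The indices are homomorphisms on the bordism groups. Taking the zero set of a transverse section of $E_-$ defines a homomorphism $f$, and the diagram
\[
\begin{CD}
\Omega_n^{G^+(n,s^+,s^-)}(pt) @>{f}>> \Omega_{n-s^-}^{G^+(n-s^-,s^+,0)}(pt)\\
@V{\ind}VV @VV{\ind}V\\
KO^{s^--n-s^+}(pt) @= KO^{s^--n-s^+}(pt)
\end{CD}
\]
is commutative.
\end{theorem}

This subsection constructs $f$ and identifies the spinor bundle of the zero set. The analysis is in Section \ref{cutting}.

\begin{definition}\label{SC}
Let $S$ be a spinor bundle on $Y$ with an action of a bundle $E$ of rank $k$. Let $h$ be a transverse section of $E$, let $C=h^{-1}(0)$, and let $N=TC^\perp$. Write $\iota\colon N\to E|_C$ for the isometry in the polar decomposition of $dh$. We put
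\[
S_C=\{\phi\in S|_C\mid c(v)\phi=\gamma(\iota v)\phi\text{ for all }v\in N\}.
\]
\end{definition}

If $v_1,\dots,v_k$ is an orthonormal frame of $N$, then $S_C$ is the common $+1$ eigenspace of the commuting involutions $c(v_i)\gamma(\iota v_i)$. These are even and $A$-linear, and they commute with $c(TC)$. Hence $S_C$ is a spinor bundle on $C$.

Now let $\mathfrak s$ be a $G^+(n,s^+,s^-)$ structure, and take $S=\mathfrak S$, $E=E_-$, $k=s^-$. We suppose $k\le n$, since otherwise $C$ is empty and $f=0$. Let $\nu_1,\dots,\nu_k$ be the last $k$ basis vectors of $\R^n$, and $e_1,\dots,e_k$ the basis of $\R^{s^-}$. Then $A=A'\hot B$, where $A'=Cl_{(n-k+s^+,0)}$ contains $G'=G^+(n-k,s^+,0)$. For $\xi\in\R^k$ put $\nu(\xi)=\sum\xi_i\nu_i$ and $e(\xi)=\sum\xi_ie_i$. By the definition of $q$,
\begin{equation}\label{qA}
\{\phi\in A\mid \nu(\xi)\phi=e(\xi)\phi\text{ for all }\xi\}=qA=A'\hot qB.
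\end{equation}

Let $Q\subset P|_C$ consist of the frames $(w,v;u;\iota v)$, where $w,v,u$ are frames of $TC,N,E_+$. Its structure group is
\[
H=S(O(n-k)\times O(s^+))\times O(k),
\]
with $O(k)$ acting on the $\nu_i$ and the $e_i$ simultaneously. (For $n-k=s^+=0$, see Remark \ref{points}.) Let $\tilde Q\subset\tilde P|_C$ be the preimage of $Q$.

\begin{lemma}\label{group}
Let $L\subset G$ be generated by the elements $\nu(\xi)e(\xi)$ with $|\xi|=1$. Then $L$ acts trivially on $qA$ from the left, and $p^{-1}(H)=G'\times L$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{qA}, and it implies $-1\notin L$. Conjugation by $\nu(\xi)e(\xi)$ reverses $\nu(\xi)$ and $e(\xi)$ and fixes the vectors orthogonal to them. Reflections generate $O(k)$, so $p$ maps $L$ isomorphically onto the factor $O(k)$ of $H$. The preimage of the other factor is $G'$. It commutes with $L$, which lies in the even part of $B$.
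\end{proof}

\begin{definition}
The principal $G'$ bundle $\tilde Q/L$ lifts the bundle $Q/O(k)$ of frames $(w;u)$. It defines a $G^+(n-k,s^+,0)$ structure $\mathfrak s_C$ on $C$. We set $f[Y,\mathfrak s]=[C,\mathfrak s_C]$.
\end{definition}

Miyazawa introduces $\mathfrak s_C$ through auxiliary $Spin$ structures, and arrives at this description in the proof of \cite[Proposition 3.11]{Mi}. We take it as the definition.

\begin{lemma}\label{algebra}
If $Y$ is closed, then $\ind(C,\mathfrak S_C)=\ind(\mathfrak s_C)$.
\end{lemma}
\begin{proof}
By \eqref{qA} and Lemma \ref{group},
\[
\mathfrak S_C=\tilde Q\times_{G'\times L}(A'\hot qB)=\bigl((\tilde Q/L)\times_{G'}A'\bigr)\hot qB.
\]
The first factor is the standard spinor bundle of $\mathfrak s_C$, and $c(TC)$ acts on that factor. If $D'$ is a Dirac operator on it, then $D'\otimes1$ is a Dirac operator on $\mathfrak S_C$ with kernel $\ker D'\hot qB$.
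\end{proof}

\begin{remark}\label{points}
If $n-k=s^+=0$, a structure on a point is, as usual, a sign, and its standard spinor module is $\R$ in even or odd degree accordingly. A point of $C$ gets the sign of the frames $(v;\iota v)$. At a positive point the argument above applies with $G'=\{\pm1\}$. At a negative point we replace $\iota v_1$ by $-\iota v_1$ in the frame. This replaces $qB$ by $\nu_1qB$, which is $qB$ with the grading reversed. So Lemma \ref{algebra} still holds.
\end{remark}

\begin{lemma}\label{f}
The map $f$ is a well-defined homomorphism.
\end{lemma}
\begin{proof}
The construction respects disjoint unions. If $Y=\partial X$, extend $h$ to a transverse section on $X$ which is constant along the collar, and apply the construction to its zero set $Z$. The outward normal of $Z$ is that of $X$, so $\partial Z=(C,\mathfrak s_C)$. Thus a boundary is sent to zero for every choice of $h$. For a general $Y$, fix $Y'$ such that $Y\sqcup Y'$ is a boundary, and fix a zero set $C'\subset Y'$. Then $[C,\mathfrak s_C]=-[C',\mathfrak s_{C'}]$, which does not depend on $h$.
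\end{proof}

\subsection{Localization by cutting}\label{cutting}
We prove the localization for arbitrary spinor bundles. In this generality it also gives the bordism invariance.

\begin{theorem}\label{loc}
In the situation of Definition \ref{SC}, with $Y$ closed, we have
\[
\ind(Y,S)=\ind(C,S_C).
\]
\end{theorem}

There is nothing to prove for $k=0$, so let $k\ge1$. We first put the data near $C$ in a standard form.

Identify the total space of $\pi\colon N\to C$ with a neighborhood of $C$, by a map whose differential along $C$ is the identity. Write $x$ for a point of $N$ and $r=|x|$. Fix a smooth function $\rho=\rho(r)>0$ with $\rho=1$ near $r=0$ and $\rho=r$ for $r\ge1/2$. A metric connection on $N$ splits $TN$ into horizontal and vertical parts, and we consider the metric
\begin{equation}\label{metric}
g_C\oplus\rho^{-2}|dx|^2 .
\end{equation}
With this metric $TN$ is isometric to $\pi^*(TC\oplus N)$: a vector $w\in TC$ corresponds to its horizontal lift $\tilde w$, and $v\in N$ corresponds to $\rho\,\partial_v$. The only purpose of $\rho$ is to make the metric a product near $r=1$.

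\begin{lemma}\label{normal}
To prove Theorem \ref{loc}, we may assume the following on $\{r\le2\}$.
\begin{enumerate}
\item The metric is \eqref{metric}.
\item $E=\pi^*N$, $\iota$ is the identity, and $h(x)=x$.
\item $S$, with all its structure, is the pullback of $S|_C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The metric \eqref{metric} agrees with the given one on $TY|_C$. So the change of metric affects neither $\ind(Y,S)$ nor $S_C$.

(2) Extend $\iota$ to an isometry $\pi^*N\cong E|_N$. Then $h$ is a fiber preserving map $N\to N$, whose fiberwise derivative at $0$ is positive definite. The maps $h(\lambda x)/\lambda$ join $h$ to this derivative, and a straight line joins the derivative to the identity. No map in this homotopy vanishes outside $C$. Performing the homotopy across $2\le r\le3$ gives a section with the same $C$ and $\iota$ which equals $x$ for $r\le2$.

(3) Take a connection on $S$ compatible with the pulled back connections on $\pi^*(TC\oplus N)$ and $\pi^*N$, where $TC$ has the Levi-Civita connection. Use parallel transport along the rays of $N$.
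\end{proof}

Let $\nabla$ be the restriction of this last connection to $S|_C$. For $v\in N$ put
\[
\beta(v)=c(v)-\gamma(v),\qquad\text{so that}\qquad S_C=\bigcap_v\ker\beta(v).
\]
Since $\beta$ is parallel, $\nabla$ preserves $S_C$. With an orthonormal frame $w_j$ of $TC$, it gives the Dirac operator $D_C=\sum_jc(w_j)\nabla_{w_j}$ on $S_C$.

\begin{definition}
Let $U=\{r\le1\}$, let $\Sigma=\partial U$, and let $W$ be the closure of $Y\setminus U$. On $Y\setminus C$ put $J=\gamma(h/|h|)$. For $M=U$ or $W$, with its own outward normal $\nn$, put
\[
\Dom_M=\{\phi\in H^1(M,S)\mid c(\nn)\phi=J\phi\text{ on }\Sigma\}.
\]
\end{definition}

On $U$ the condition is $\beta(x)\phi=0$. We note two properties of $\Dom_M$.
\begin{itemize}
\item \emph{Every Dirac operator on $M$ is skew-symmetric on $\Dom_M$.} Indeed, the symmetric form $\langle c(\nn)\phi,\psi\rangle$ in \eqref{green} equals the skew form $\langle J\phi,\psi\rangle$ there, so it vanishes.
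\item \emph{The smooth elements are $H^1$-dense in $\Dom_M$.} Indeed, split $S$ along a collar into the two eigenbundles of the involution $c(\nn)J$. The condition says only that one component of $\phi$ has zero trace.
\end{itemize}

The proof of Theorem \ref{loc} has two steps.
\begin{itemize}
\item[Step 1.] We find a Dirac operator on $U$ whose kernel in $\Dom_U$ is $\ker D_C$.
\item[Step 2.] We find one on $W$ with no kernel in $\Dom_W$, and show that the two together compute $\ind(Y,S)$.
\end{itemize}

\subsubsection{Step 1}
We start with one fiber. Let $\mathbb B\subset N_y$ be the unit ball with its \emph{Euclidean} metric, and let $v_i$ be an orthonormal basis of $N_y$. Put $\partial_i=\partial_{v_i}$ and $D_0=\sum_ic(v_i)\partial_i$.

\begin{lemma}\label{reilly}
Let $\psi\colon\mathbb B\to S_y$ be smooth, with $\beta(x)\psi=0$ on $\partial\mathbb B$. Then
\begin{equation}\label{ball}
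\int_{\mathbb B}|D_0\psi|^2=\int_{\mathbb B}\sum_i|\partial_i\psi|^2+\frac14\int_{\partial\mathbb B}\sum_\tau|\beta(\tau)\psi|^2,
\end{equation}
where $\tau$ runs over an orthonormal basis of $x^\perp$.
\end{lemma}
\begin{proof}
Since $D_0^2=\sum\partial_i^2$, the vector field with components $\langle c(v_i)\psi,D_0\psi\rangle-\langle\psi,\partial_i\psi\rangle$ has divergence $|D_0\psi|^2-\sum|\partial_i\psi|^2$. In its normal component on $\partial\mathbb B$ the radial derivatives cancel, which leaves $\sum_\tau\langle c(x)\psi,c(\tau)\partial_\tau\psi\rangle$.

The boundary condition gives $2c(x)\psi=(c(x)+\gamma(x))\psi=\beta(x)^*\psi$. Its derivative along $\tau$ is $\beta(x)\partial_\tau\psi=-\beta(\tau)\psi$. As $\beta(x)$ anticommutes with $c(\tau)$, we get
\[
2\langle c(x)\psi,c(\tau)\partial_\tau\psi\rangle
=-\langle c(\tau)\psi,\beta(x)\partial_\tau\psi\rangle
=\langle c(\tau)\psi,\beta(\tau)\psi\rangle
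=\tfrac12|\beta(\tau)\psi|^2 .
\]
The last equality holds because $|c(\tau)\psi|=|\gamma(\tau)\psi|$.
\end{proof}

On $U$ we define a base operator and a fiber operator by
\[
D_b=\sum_jc(w_j)(\pi^*\nabla)_{\tilde w_j},\qquad
D_f=\rho^{(k+1)/2}\,D_0\,\rho^{(1-k)/2}.
\]
The second formula is the usual conformal change of a Dirac operator. The volume element of $U$ is $\rho^{-k}dx\,d\mathrm{vol}_C$, so $D_f$ is formally skew-adjoint.

\begin{lemma}\label{base}
The operator $D_b$ commutes with functions of $r$, and anticommutes with $\beta(x)$ and $D_f$. Moreover $(D_b\phi,\psi)=-(\phi,D_b\psi)$ for all smooth $\phi,\psi$ on $U$.
\end{lemma}
\begin{proof}
Take normal coordinates $y_j$ at a point $y\in C$, and trivialize $TC$, $N$ and $S|_C$ by radial parallel transport. Then $c$ and $\gamma$ are constant, and on the fiber over $y$ we have $D_b=\sum c(w_j)\,\partial/\partial y_j$. The other operators act within the fibers and do not depend on the $y_j$. So the first claim follows from the Clifford relations. In the same trivialization, the integral of $\langle D_b\phi,\psi\rangle+\langle\phi,D_b\psi\rangle$ over the fiber at $y$ is the divergence at $y$ of the vector field $\sum_j\bigl(\int_{\mathrm{fiber}}\langle c(w_j)\phi,\psi\rangle\bigr)w_j$. The integral of this divergence over $C$ is zero.
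\end{proof}

Hence $D_U=D_b+D_f$ is a Dirac operator on $U$, and $D_f=D_U-D_b$ is skew-symmetric on $\Dom_U$.

\begin{proposition}\label{inside}
The map $a\mapsto\rho^{(k-1)/2}\pi^*a$ is an isomorphism of graded $A$-modules from $\ker D_C$ onto the kernel of $D_U$ in $\Dom_U$.
\end{proposition}
\begin{proof}
Let $\phi\in\Dom_U$ be smooth. The operator $D_b$ differentiates only along the level sets of $r$ and anticommutes with $\beta(x)$, so $D_b\phi\in\Dom_U$. Therefore
\[
(D_f\phi,D_b\phi)=-(\phi,D_fD_b\phi)=(\phi,D_bD_f\phi)=-(D_b\phi,D_f\phi),
\]
and this number is zero. Put $\psi=\rho^{(1-k)/2}\phi$ and apply Lemma \ref{reilly} on each fiber. We obtain
\[
\|D_U\phi\|^2=\|D_b\phi\|^2+\|D_f\phi\|^2,\qquad
\int_C\int_{\mathbb B}|D_0\psi|^2\ge\int_C\int_{\mathbb B}\sum_i|\partial_i\psi|^2 .
\]
By density both relations hold for every $\phi\in\Dom_U$.

It follows that $D_U\phi=0$ if and only if $D_b\phi=0$ and $\psi$ is constant along the fibers. The latter means that $\psi=\pi^*a$, where $a\in H^1(C,S|_C)$ is the fiber average of $\psi$. For a section of this form the boundary condition says that $\beta(x)a=0$ for \emph{every} unit normal vector $x$. This is exactly the condition that $a$ take values in $S_C$. For such $a$ we have $D_b\phi=\rho^{(k-1)/2}\pi^*(D_Ca)$, which finishes the proof.
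\end{proof}

\subsubsection{Step 2}
Fix a Dirac operator $D$ on $Y$. On $W$ the endomorphism $J$ is odd, skew and $A$-linear, has square $-1$, and anticommutes with $c$. Hence $D'=\frac12(D+JDJ)$ is a Dirac operator on $W$ which anticommutes with $J$. Put $D_W=D'+J$. This is again a Dirac operator.

\begin{lemma}\label{vanish}
The operator $D_W$ is injective on $\Dom_W$.
\end{lemma}
\begin{proof}
Let $\phi\in\Dom_W$ and take $\psi=J\phi$ in \eqref{green}. Since $(\phi,D'J\phi)=(J\phi,D'\phi)$, we get $2(D'\phi,J\phi)=\int_\Sigma\langle c(\nn)\phi,J\phi\rangle=\int_\Sigma|\phi|^2$. Thus
\begin{equation}\label{outside}
(D_W\phi,J\phi)=\|\phi\|^2+\frac12\int_\Sigma|\phi|^2,
\end{equation}
and $D_W\phi=0$ forces $\phi=0$.
\end{proof}

Write $\hat D=D_U\oplus D_W$, with domain $\Dom_U\oplus\Dom_W\subset L^2(Y,S)$. The next proposition is a direct computation, which is carried out in the Appendix.

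\begin{proposition}\label{fold}
There is an even, $A$-linear, orthogonal operator $\Phi$ on $L^2(Y,S)$ which maps $H^1(Y,S)$ onto $\Dom_U\oplus\Dom_W$, such that $K=\Phi^{-1}\hat D\Phi-D$ is bounded in the $L^2$ norm.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{loc}]
The operator $K$ is odd and $A$-linear. It is skew, because $D$ and $\hat D$ are skew-symmetric on their domains. Apply Lemma \ref{homotopy} to $D+\lambda K$, and then Proposition \ref{inside} and Lemma \ref{vanish}. This gives
\[
\ind(Y,S)=[\ker(D+K)]=[\ker\hat D]=[\ker D_C]=\ind(C,S_C).
\]
The argument includes the case $C=\emptyset$, where $W=Y$ and the index is zero.
\end{proof}

The following consequence is classical for ordinary Dirac operators; compare \cite{Br}, where it is proved by a Witten deformation.

\begin{corollary}\label{bordism}
If $(Y,\mathfrak s)$ is a boundary, then $\ind(\mathfrak s)=0$.
\end{corollary}
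\begin{proof}
Let $Y=\partial X$, and let $S$ be the standard spinor bundle of $X$, identified along the collar with the pullback of $S|_Y$. Its fiber is $A\oplus\nu_0A$, where the extra generator $\nu_0$ has square $1$ and corresponds to $\nn$ along $Y$. Regard $S$ as a bundle of $A$-modules. The map $j\phi=(\epsilon\phi)\nu_0$ is odd, skew and $A$-linear, has square $-1$, and anticommutes with $c$. So $\gamma(1)=j$ defines an action of the trivial line bundle. Left multiplication by $\nu_0$ equals $j$ on $A$ and $-j$ on $\nu_0A$. Hence
\[
\{\phi\in S|_Y\mid c(\nn)\phi=j\phi\}
\]
is the standard spinor bundle of $\mathfrak s$.

On a second copy of $X$ take $(S,-c,-j)$ with the grading reversed, and glue it to the first copy over $Y$ by $c(\nn)$. This map is an even $A$-linear isometry. For $w\in TY$ it carries $c(w)$, $c(\nn)$, $j$ to $-c(w)$, $-c(-\nn)$, $-j$. We obtain a spinor bundle on the double of $X$ with an action of the trivial line bundle.

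Now apply Theorem \ref{loc} twice. For a function $h$ which vanishes transversally on $Y$, is negative on the rest of the first copy and is positive on the rest of the second, the index of the double is $\ind(\mathfrak s)$. For $h=1$ it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The index is additive under disjoint union, so by Corollary \ref{bordism} both vertical arrows are well-defined homomorphisms. So is $f$, by Lemma \ref{f}. Theorem \ref{loc} and Lemma \ref{algebra} give
\[
\ind(\mathfrak s)=\ind(Y,\mathfrak S)=\ind(C,\mathfrak S_C)=\ind(\mathfrak s_C).\qedhere
\]
\end{proof}

\section{Examples}
\subsection{The case $s^+=0$}
Here $\mathfrak s_C$ is a $Spin$ structure, and $\ind(\mathfrak s)$ is the Atiyah--Milnor--Singer invariant of $C$. For a $G^+(5,0,4)$ structure, $C$ is a union of circles, and the index is the number of nonbounding ones modulo $2$. This is the case which \cite{Mi} applies to the orientability of the $Pin^-(2)$ monopole moduli space.

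\subsection{The Euler characteristic}
This example checks the signs. Take $A=\R$, $S=\Lambda^*TY$ and $E=TY$, with $c(v)=v\wedge{}+i_v$ and $\gamma(v)=v\wedge{}-i_v$. Then $d-d^*$ is a Dirac operator, and its index is $\chi(Y)$. At a zero of the vector field $h$, the space $S_C$ is a line. It is $\Lambda^0$ if $\iota=1$, and $\R v\subset\Lambda^1$ if $\iota$ is the reflection which reverses $v$. By continuity it is even exactly when $\det\iota=1$. So Theorem \ref{loc} is the Poincar\'e--Hopf theorem in this case. For $\iota=1$ we have $\beta(x)=2i_x$, and $\Dom_U$ is the absolute boundary condition on the ball.

\section{Appendix}
We prove Proposition \ref{fold}, with the notation of Section \ref{cutting}.

\begin{proof}[Proof of Proposition \ref{fold}]
Put $t=\log r$. Dilations of $N$ preserve the horizontal distribution. So by Lemma \ref{normal} the collar $\{1/2<r<2\}$ is the Riemannian product $\Sigma\times(-\log2,\log2)$, on which $S$, $c$ and $J$ are independent of $t$. The side $t\le0$ belongs to $U$.

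The endomorphism $\sigma=c(\partial_t)J$ is an even, symmetric, $A$-linear involution. It anticommutes with $c(\partial_t)$ and commutes with $c(T\Sigma)$. The boundary conditions are $\sigma\phi=\phi$ for $U$ and $\sigma\phi=-\phi$ for $W$. On the collar define the reflection
\[
(R\phi)(z,t)=\sigma\,\phi(z,-t).
\]
It is a self-adjoint involution of $L^2$. The operator $RDR$ has the same principal symbol as $D$, since both $c(\partial_t)$ and $\partial/\partial t$ change sign. Hence $[D,R]$ is bounded.

Let $\alpha(t)$ be an odd function which is smooth for $t\ne0$, equals $\pi/4$ for small $t<0$, and vanishes for $|t|\ge1/2$. It jumps across $\Sigma$, but is smooth on $U$ and on $W$ separately. Put
\[
\Phi=\cos\alpha+(\sin\alpha)R,
\]
extended by the identity outside the collar. This operator is even and $A$-linear. Since $R$ commutes with $\cos\alpha$ and anticommutes with $\sin\alpha$, we have $\Phi^*=\cos\alpha-(\sin\alpha)R=\Phi^{-1}$.

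Both $\Phi$ and $\Phi^{-1}$ preserve $H^1(U,S)\oplus H^1(W,S)$. Let $\phi$ belong to this space, with traces $\phi_U,\phi_W$ on $\Sigma$. The traces of $\psi=\Phi\phi$ are
\[
\psi_U=\frac{\phi_U+\sigma\phi_W}{\sqrt2},\qquad
\psi_W=\frac{\phi_W-\sigma\phi_U}{\sqrt2}.
\]
Therefore
\[
(1-\sigma)\psi_U=\frac{(1-\sigma)(\phi_U-\phi_W)}{\sqrt2},\qquad
(1+\sigma)\psi_W=-\frac{(1+\sigma)(\phi_U-\phi_W)}{\sqrt2}.
\]
So $\psi\in\Dom_U\oplus\Dom_W$ if and only if $\phi_U=\phi_W$, that is, if and only if $\phi\in H^1(Y,S)$.

Finally, apply the Leibniz rule on $U$ and on $W$ separately. On $H^1(Y,S)$ it gives
\begin{equation}\label{commutator}
\hat D\Phi-\Phi D=(\hat D-D)\Phi+c(\grad\cos\alpha)+c(\grad\sin\alpha)R+(\sin\alpha)[D,R].
\end{equation}
Here $\hat D-D$ is a bundle map on each piece. Every term on the right is bounded on $L^2$, and hence so is $K$.
\end{proof}

\end{document}
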